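\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ar}{\mathrm{Ar}_W}
\newcommand{\Ore}{\mathrm{Ore}}
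\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fw}{{\rightarrow}}
\newcommand{\bw}{{\leftarrow}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\title{Localizing $\infty$-categories with Ore conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary $\infty$-category with weak equivalences, we estimate how well zig-zags of a fixed shape approximate the mapping spaces of the localization. Suppose that the $\infty$-categories of ways to complete a cospan, resp.\ a span, to an Ore square are $k$-connected, resp.\ $l$-connected. For a shape containing $p$ spans and $q$ cospans, the comparison map then has $(p(k+2)+q(l+2)-2)$-connected fibers. This is optimal for all $k$, $l$ and all shapes, already for ordinary categories. It contains both Nuiten's description of the localization at hypercovers and the Blakers--Massey theorem. We also determine exactly when spans form a Segal space model for the localization, without assuming that any pullbacks exist.
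\end{abstract}

\maketitle

\section{Introduction}
A map in the localization $\cC[W^{-1}]$ of a relative $\infty$-category is represented by a zig-zag in $\cC$ whose backward arrows lie in $W$. Since the work of Dwyer and Kan \cite{DK} it is known that entire mapping spaces can be assembled from such zig-zags. In general this takes zig-zags of every length, and most computations begin by showing that short ones suffice. Nuiten \cite[Theorem 4.8]{Nui} does so when $W$ is a class of \emph{hypercovers}, meaning that pullbacks of maps in $W$ exist and lie in $W$. In that case the group completions of the $\infty$-categories of spans $c\xleftarrow{\sim}\cdot\to d$ are the mapping spaces of $\cC[W^{-1}]$, and they fit into a Segal space.

Several other criteria of this kind are now available. Cisinski \cite[Theorem 7.2.8]{Cis} computes mapping spaces from suitable resolutions of the source (see also \cite{ACK}). Carranza, Kapulkin and Lindsey \cite{CKL} extend the calculus of fractions of Gabriel and Zisman \cite{GZ} to quasicategories. Mazel-Gee \cite{MG} and Arakawa and Cnossen \cite{AC} extend the homotopy calculi of fractions of \cite{DK}, and \cite{BK} contains related conditions for the case where all maps are inverted. Without any hypothesis, Raptis and Steimle \cite{RS} show that a simplicial space of spans presents $\cC[W^{-1}]$ after the Segal condition has been forced on it. None of these results measures the error made by zig-zags of a given length when they do not give the exact answer.

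The aim of this paper is to give an optimal bound for this error, for every relative $\infty$-category and every shape of zig-zag. In place of the pullback of a cospan $c\to d\xleftarrow{\sim}d'$, we consider the $\infty$-category of \emph{all} its completions to a commuting square whose side opposite to $d'\to d$ lies in $W$. We call this a right Ore category. Completing spans gives the left Ore categories. Let $Z_\tau(c,d)$ be the $\infty$-category of zig-zags of an alternating shape $\tau$, in which the pattern $\bw\fw$ occurs $p$ times and the pattern $\fw\bw$ occurs $q$ times. We show that
$$
\theta_\tau\colon |Z_\tau(c,d)|\longrightarrow \Map_{\cC[W^{-1}]}(c,d)
$$
is built by coning off joins of $p$ right and $q$ left Ore categories (Theorem \ref{thm:main}). If these are $k$-connected, resp.\ $l$-connected, the fibers of $\theta_\tau$ are therefore
$$
\big(p(k+2)+q(l+2)-2\big)\text{-connected}.
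$$
For each $k$ and $l$, a single ordinary category shows that this cannot be improved for any $\tau$ (Theorem \ref{thm:sharp}).

Hypercovers have $k=\infty$, an extreme case that is also within reach of the criteria above. Near the other extreme, $k=-1$ is the bare Ore condition that each cospan can be completed in some way, with no cancellation axiom. It already implies that $n+2$ consecutive spans compute the $n$-type of each mapping space. We also treat composition. Dropping all pullback conditions from Nuiten's construction gives a simplicial space which is defined for every $(\cC,W)$, and we prove that it is a Segal space model for $\cC[W^{-1}]$ if and only if its second Segal map is an equivalence. This holds when $k=\infty$, and it holds for all slices of $\cC$ only when $k=\infty$ (Theorem \ref{thm:segal}).

The closest precedent we know for our estimate is W\"arn's zigzag construction of the path spaces of a pushout of spaces \cite{War}, in which iterated joins play the same role. A pushout is the localization of a very special $\infty$-category, for which our theorem reduces to the Blakers--Massey theorem in the join form of \cite{CSW, ABFJ} (Example \ref{ex:BM}). Note that maps between our zig-zags need not consist of weak equivalences. In this respect they follow \cite{Nui} and the constructions that freely add adjoints \cite{RR, Abe}, rather than hammocks. Calculi that come from factorizations, such as the three-arrow calculus of a model category, are not covered by Ore conditions.

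The paper is organized as follows. Section \ref{sec:cells} refines the description of mapping spaces by local functors from \cite{Nui}, by recording the cells from which a local equivalence is built. In Section \ref{sec:ore} we determine what happens to these cells when a zig-zag is lengthened, and deduce the estimate. Section \ref{sec:sharp} proves that it is optimal, and Section \ref{sec:segal} treats the Segal space of spans.

\subsection*{Conventions}
We use quasicategories, and all fibers, limits and colimits are homotopy invariant ones. We write $\cS$ for the $\infty$-category of spaces, $|\cA|$ for the group completion of $\cA$, and $h^a=\Map_\cA(a,-)$. Restriction and left Kan extension of $\cS$-valued functors along $\rho$ are denoted by $\rho^*$ and $\rho_!$. Every space is $(-2)$-connected, $(-1)$-connected means nonempty and $\infty$-connected means contractible. An $\infty$-category is $n$-connected if its group completion is. A relative $\infty$-category $(\cC,W)$ is a small $\infty$-category with a set of arrows that contains the equivalences and is closed under homotopy and composition. The 2-out-of-3 property is not assumed.

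\section{Cell structures on local equivalences}\label{sec:cells}
Let $(\cC,W)$ be a relative $\infty$-category with localization $u\colon\cC\to\cC[W^{-1}]$. A functor $F\colon \cC\to\cS$ is \emph{local} if it inverts $W$. Equivalently, it is local with respect to the maps $h^w\colon h^e\to h^c$ induced by the arrows $w\colon c\to e$ in $W$. The reflection onto the local functors is $L=u^*u_!$, so that
$$
Lh^c\simeq \Map_{\cC[W^{-1}]}(c,-)
$$
(cf.\ \cite[Section 2]{Nui}). The maps inverted by $L$ are the \emph{local equivalences}. In this section we introduce smaller classes of local equivalences and give a way to recognize their members (Proposition \ref{prop:recognition}).

\begin{remark}\label{rem:brackets}
For a functor $\rho\colon\cE\to\cA$, write $[\cE]=\rho_!(*)\colon\cA\to\cS$. Thus $[\cE](a)=|\cE\times_\cA\cA/a|$, and we have $[\cE]\simeq\colim_{e\in\cE^\op}h^{\rho(e)}$ and $\colim_\cA[\cE]\simeq|\cE|$. We will use two standard facts.
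\begin{enumerate}
\item If $\rho$ is a cocartesian fibration, then $[\cE]$ is its fiberwise group completion $a\mapsto|\cE_a|$, whose formation commutes with base change.
\item A functor $\lambda\colon\cE\to\cE'$ over $\cA$ which has a right adjoint induces an equivalence $[\cE]\to[\cE']$, because $\lambda_!(*)\simeq *$. In particular, $[\cE]\simeq h^{\rho(e)}$ if $e$ is initial in $\cE$.
\end{enumerate}
\end{remark}

A class of maps in $\Fun(\cA,\cS)$ is \emph{saturated} if it contains the equivalences and is closed under composition, cobase change and colimits in the arrow category. The saturated class generated by a set is the left class of a factorization system \cite[Proposition 5.5.5.7]{Lur}. Saturated classes satisfy \emph{cancellation}: if they contain $f$ and $gf$, then they contain $g$, which is the pushout of $\id\leftarrow f\to gf$ in the arrow category.

For a map of functors $f$ and a map of spaces $g$, let $f\pp g$ be their pushout-product. If $f$ lies in a saturated class, then so does $f\pp g$, by cancellation. The preimage of a saturated class under $f\pp(-)$, under $(-)\pp g$, or under a colimit-preserving functor is saturated.

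\begin{definition}
Let $\KK$ be a set of spaces. We denote by $\langle\KK\rangle$ the saturated class in $\cS$ generated by the maps $K\to *$ with $K\in\KK$. We denote by $\Cell(\KK)$ the saturated class in $\Fun(\cC,\cS)$ generated by the maps
$$
h^w\pp(K\to *),\qquad w\in W,\quad K\in\KK .
$$
Finally, $\KK*\KK'$ is the set of joins $K*K'$ with $K\in\KK$ and $K'\in\KK'$, and $\KK^{*0}=\{\emptyset\}$.
\end{definition}

The class $\langle\{\emptyset\}\rangle$ consists of all maps. If the spaces in $\KK$ are $n$-connected, then the maps in $\langle\KK\rangle$ have $n$-connected fibers, since the maps with $n$-connected fibers form a saturated class.

\begin{lemma}\label{lem:basic}
Let $\KK$ and $\KK'$ be sets of spaces.
\begin{enumerate}
\item We have $\langle\KK\rangle\pp\langle\KK'\rangle\subseteq\langle\KK*\KK'\rangle$ and $\Cell(\KK)\pp\langle\KK'\rangle\subseteq\Cell(\KK*\KK')\subseteq\Cell(\KK)$.
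\item Every map in $\Cell(\KK)$ is a local equivalence and lies pointwise in $\langle\KK\rangle$.
\item For every $F\colon\cC\to\cS$, the map $F\to LF$ lies in $\Cell(\{\emptyset\})$.
\item Let $\cE\to\cA$ be a functor. If all maps $|\cE\times_\cA\cA/a|\to *$ lie in $\langle\KK\rangle$, or all maps $|a/\cA\times_\cA\cE|\to *$ do, then so does $|\cE|\to|\cA|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) can be checked on generators. There they follow from the above remarks and the formula $(K\to *)\pp(K'\to *)=(K*K'\to *)$. The class in (3) is generated by the maps $h^w$. The associated factorization of $F\to *$ is therefore a local equivalence to a local functor, followed by the map to $*$. For (4), the map $|\cE|\to|\cA|$ is the colimit of $[\cE]\to *$, and the second case is dual to the first.
\end{proof}

\begin{lemma}\label{lem:coend}
Let $\epsilon\colon\Phi\to\Psi$ be a natural transformation between colimit-preserving functors $\Fun(\cA,\cS)\to\Fun(\cA',\cS)$, and let $\phi\colon U\to V$ be a map in $\Fun(\cA,\cS)$. Then
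$$
\Psi(U)\amalg_{\Phi(U)}\Phi(V)\longrightarrow\Psi(V)
$$
is a colimit, in the arrow category, of maps of the form $\epsilon(h^a)\pp\phi(a')$.
\end{lemma}
\begin{proof}
Each $U$ is naturally the coend $\int^a h^a\times U(a)$, which is a colimit of objects $h^a\times U(a')$ indexed by the twisted arrow category of $\cA$. This colimit commutes with $\Phi$, with $\Psi$ and with pushouts.
\end{proof}

\begin{proposition}\label{prop:recognition}
Let $\cB\subseteq\cA$ be a reflective subcategory, and let $\rho\colon\cA\to\cC$ be a functor sending each unit map $a\to r(a)$ into $W$. Suppose that $\phi\colon U\to V$ in $\Fun(\cA,\cS)$ lies pointwise in $\langle\KK\rangle$ and is an equivalence on $\cB$. Then $\rho_!(\phi)$ lies in $\Cell(\KK)$.
\end{proposition}
\begin{proof}
Let $i$ be the inclusion of $\cB$, and apply Lemma \ref{lem:coend} to the counit $\epsilon\colon\rho_!i_!i^*\to\rho_!$. Since $i^*\phi$ is an equivalence, the map in that lemma is $\rho_!(\phi)$. Since $i^*h^a\simeq h^{r(a)}$, the map $\epsilon(h^a)$ is $h^w$ for the arrow $w\colon\rho(a)\to\rho(r(a))$ in $W$. Each $\epsilon(h^a)\pp\phi(a')$ thus lies in $\Cell(\KK)$ by Lemma \ref{lem:basic}(1).
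\end{proof}

\section{Zig-zags and Ore categories}\label{sec:ore}
In this section we compare zig-zags of a fixed shape to the mapping spaces of $\cC[W^{-1}]$ (see Theorem \ref{thm:main}). Let $\Ar\subseteq\Fun(\Delta[1],\cC)$, $W/c\subseteq\cC/c$ and $c/W\subseteq c/\cC$ be the \emph{full} subcategories on the arrows in $W$. Let $s,t\colon\Ar\to\cC$ be the source and target functors.

\subsection{Ore categories}
\begin{definition}
Consider solid diagrams as follows, with $w$ and $v$ in $W$:
$$\xymatrix{
\cdot\ar@{..>}[r]\ar@{..>}[d]_\sim & d'\ar[d]^w & & c\ar[r]^g\ar[d]_v & x\ar@{..>}[d]^\sim\\
c\ar[r]_f & d & & e\ar@{..>}[r] & \cdot
}$$
The \emph{right Ore category} $\Ore^r(f,w)$ is the fiber of $t\colon\Ar/w\to\cC/d$ over $f$. The \emph{left Ore category} $\Ore^\ell(v,g)$ is the fiber of $s\colon v/\Ar\to c/\cC$ over $g$. Their objects are the dotted completions. We write $\RR$, resp.\ $\LL$, for the set of group completions of all right, resp.\ left, Ore categories of $(\cC,W)$.
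\end{definition}

\begin{example}
If $W$ is a class of hypercovers, then the pullback is a terminal object of $\Ore^r(f,w)$. If $(\cC,W)$ is an ordinary category with a calculus of right fractions \cite{GZ}, then the Ore and cancellation axioms make $\Ore^r(f,w)$ cofiltered. In both cases $\RR$ consists of contractible spaces.
\end{example}

\begin{example}\label{ex:cofibrant}
Let $\cC$ consist of the cofibrant objects in a model category with functorial factorizations (small in a larger universe), and let $W$ be the trivial fibrations. The pullback $y=c\times_d d'$ need not be cofibrant. Nevertheless, $\Ore^r(f,w)$ is weakly contractible. Its objects are maps $x\to y$ with $x$ cofibrant and $x\to c$ in $W$. Factoring such a map into a cofibration $x\to Gx$ and a trivial fibration gives natural maps $x\to Gx\leftarrow G\emptyset$ in $\Ore^r(f,w)$.
\end{example}

\begin{definition}
A \emph{shape} is a nonempty alternating word $\tau$ in the letters $\fw$ and $\bw$, viewed as a zig-zag shaped poset. We write $p(\tau)$ for the number of occurrences of $\bw\fw$ and $q(\tau)$ for the number of occurrences of $\fw\bw$, so that $\tau$ has length $p(\tau)+q(\tau)+1$.

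Take the full subcategory of $\Fun(\tau,\cC)$ on the diagrams sending all backward arrows into $W$, and let $Z_\tau(c,d)$ be its fiber over the pair of endpoints $(c,d)$. Applying $u$, inverting the backward arrows and composing defines a map
$$
\theta_\tau\colon|Z_\tau(c,d)|\longrightarrow\Map_{\cC[W^{-1}]}(c,d),
$$
which is natural in $(\cC,W)$.
\end{definition}

For example, $Z_{\bw\fw}(c,d)$ is the $\infty$-category $\Span^W_\cC(c,d)$ of \cite{Nui}. Fix $c$ and suppose that $\tau$ ends in $\fw$. The zig-zags starting at $c$ then form a cocartesian fibration over $\cC$. This gives a functor $F_\tau=|Z_\tau(c,-)|$ and a natural transformation $\theta_\tau\colon F_\tau\to Lh^c$. We have $F_\fw=h^c$, and we write $H^c=[W/c]$ for $F_{\bw\fw}$.

\subsection{Lengthening zig-zags}
\begin{construction}
For $F\colon\cC\to\cS$ and $d\in\cC$, define
$$
TF=s_!t^*F\in\Fun(\cC,\cS),\qquad\qquad M_dF=\colim_{(d\to y)\in d/W}F(y)\in\cS .
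$$
Both $T$ and $M_d$ preserve colimits. The inclusion of the identity arrows $i\colon\cC\to\Ar$ fits into adjunctions $t\dashv i\dashv s$, so that $s^*\simeq i_!$ and $s_!s^*\simeq\id$. The map $s^*F\to t^*F$ therefore induces a natural map $\eta\colon F\to TF$.
\end{construction}

\begin{lemma}\label{lem:T}
Fix $c\in\cC$ and let $\tau$ be a shape ending in $\fw$.
\begin{enumerate}
\item The map $\eta\colon F\to TF$ is a local equivalence. It is an equivalence if $F$ is local.
\item There is an equivalence $TF_\tau\simeq F_{\tau\bw\fw}$, under which $\eta$ appends two identities.
\item The map $\theta_\tau\colon F_\tau\to Lh^c$ is a local equivalence.
\item The map $\theta_{\tau\bw}$ at $(c,d)$ is equivalent to $M_d(\theta_\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the map $s^*F\to t^*F$ is an equivalence when $F$ is local. In general it is an equivalence on the reflective subcategory $i(\cC)\subseteq\Ar$, and $s$ sends the unit at $w$ to $w$. Hence Proposition \ref{prop:recognition} applies with $\KK=\{\emptyset\}$.

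For (2), let $\cE\to\cC$ be the cocartesian fibration of zig-zags of shape $\tau$ starting at $c$. Its base change $t^*\cE\to\Ar$ consists of the zig-zags of shape $\tau\bw$, and $s$ takes their endpoint. By Remark \ref{rem:brackets}, $TF_\tau\simeq[t^*\cE]=F_{\tau\bw\fw}$. The map $s^*F_\tau\to t^*F_\tau$ is the counit $i_!i^*t^*F_\tau\to t^*F_\tau$, so $\eta$ is induced by $\cE=i^*t^*\cE\to t^*\cE$.

For (3), the constant zig-zag defines a map $h^c\to F_\tau$ whose composite with $\theta_\tau$ is $h^c\to Lh^c$. It suffices to show that this map is a local equivalence. By (1) and (2), only $\tau=\bw\fw$ needs an argument. In that case the map is the colimit of the maps $h^w$ over the weakly contractible $\infty$-category $(W/c)^\op$.

For (4), note that $Z_{\tau\bw}(c,d)=\cE\times_\cC d/W$, whose group completion is $M_dF_\tau$. The map $\theta_{\tau\bw}$ is $M_d(\theta_\tau)$ followed by the map $M_dLh^c\to Lh^c(d)$ that inverts the arrows $d\to y$. The latter is an equivalence, because these arrows identify $Lh^c$ with a constant diagram on the weakly contractible $\infty$-category $d/W$.
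\end{proof}

\begin{remark}
Iterating $T$ in the manner of \cite{Kel} always converges to $L$. Indeed, for the relative category $\Delta[1]$ with all maps marked, $TG$ is constant with value $G(1)$. By naturality of $T$ in the relative $\infty$-category, for each $w\colon\Delta[1]\to\cC$ in $W$ the map $w^*F\to w^*TF$ factors through a constant diagram. Hence $\colim_mT^mF$ is local, and
$$
\Map_{\cC[W^{-1}]}(c,d)\simeq\colim_m|Z_{(\bw\fw)^m}(c,d)| .
$$
This is a variant of the zig-zag formulas in \cite{DK, AC, Abe}. Our concern is the rate of convergence.
\end{remark}

We need to know the effect of $T$ and $M_d$ on the generating maps $h^v$. The left Ore categories enter through the following lemma.

\begin{lemma}\label{lem:leftore}
Let $v\colon c\to e$ be in $W$, let $\cE\to c/\cC$ be any functor and put $\widetilde\cE=\cE\times_{c/\cC}v/\Ar$. Then $|\widetilde\cE|\to|\cE|$ lies in $\langle\LL\rangle$.
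\end{lemma}
\begin{proof}
Let $z\in\cE$ have image $g\colon c\to x$, and consider the inclusion of the fiber
$$
j\colon \Ore^\ell(v,g)=\widetilde\cE_z\longrightarrow\widetilde\cE\times_\cE\cE/z .
$$
An object $\xi$ of the target consists of a map $z_1\to z$, with image $g_1\colon x_1\to x$ in $\cC$, and a map $v\to w_1$ in $\Ar$ lying over $c\to x_1$. Since $\id_z$ is terminal in $\cE/z$, the comma category $\xi/j$ is the fiber of $w_1/\Ar\to x_1/\cC$ over $g_1$. This is $\Ore^\ell(w_1,g_1)$, so $|j|$ lies in $\langle\LL\rangle$ by Lemma \ref{lem:basic}(4). As $|\widetilde\cE_z|\to *$ lies in $\langle\LL\rangle$ as well, cancellation shows that $|\widetilde\cE\times_\cE\cE/z|\to *$ does. Now apply Lemma \ref{lem:basic}(4) once more.
\end{proof}

\begin{proposition}\label{prop:key}
Let $c\in\cC$ and let $v\colon c\to e$ be an arrow in $W$.
\begin{enumerate}
\item The map $H^c\to Th^c$ that puts an identity in front of a span lies in $\Cell(\RR)$.
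\item The map $T(h^v)\colon Th^e\to Th^c$ lies in $\Cell(\RR*\LL)$.
\item For each $d\in\cC$, the map $M_d(h^v)$ lies in $\langle\LL\rangle$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cA=\cA_c$ be the $\infty$-category of cospans $a=(c\to x\xleftarrow{\sim}\tilde x)$, i.e.\ the left fibration over $\Ar$ classified by $t^*h^c$. Let $\rho\colon\cA\to\cC$ send $a$ to $\tilde x$, so that $\rho_!(*)=Th^c$. The cospans whose backward arrow is an equivalence form a reflective subcategory $\cB\simeq c/\cC$. The reflection replaces $\tilde x$ by $x$, so $\rho$ sends the units into $W$.

Let $\iota\colon W/c\to\cA$ send $\tilde c\to c$ to $(c=c\leftarrow\tilde c)$ and put $R=\iota_!(*)$. Then $\rho_!R=H^c$, and the pointwise formula gives
$$
R\big(c\xrightarrow{f}x\xleftarrow{w}\tilde x\big)\simeq|\Ore^r(f,w)| .
$$
The map $R\to *$ thus lies pointwise in $\langle\RR\rangle$. It is an equivalence on $\cB$, where the Ore category is $W/c$. Proposition \ref{prop:recognition} now proves (1).

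For (2), let $\widetilde\cA=\cA\times_{c/\cC}v/\Ar$ be the $\infty$-category of diagrams
$$\xymatrix{
c\ar[r]\ar[d]_v & x\ar[d]^\sim & \tilde x\ar[l]_\sim\\
e\ar[r] & x'
}$$
and let $\pi\colon\widetilde\cA\to\cA$ be the projection. Put $\Pi=\pi_!\pi^*$. The counit $\Pi\to\id$ and the map $R\to *$ induce a map
$$
\gamma\colon R\amalg_{\Pi R}\Pi(*)\longrightarrow *
$$
in $\Fun(\cA,\cS)$. We will show that $\gamma$ satisfies the hypotheses of Proposition \ref{prop:recognition} with $\KK=\RR*\LL$, and that $\rho_!(\gamma)\simeq T(h^v)$.

\emph{Step 1: $\gamma$ lies pointwise in $\langle\RR*\LL\rangle$.} For $a,b\in\cA$, put $\cE=a/\cA\times_\cA\cA/b$. The counit $(\Pi h^a)(b)\to h^a(b)$ is the map $|\cE\times_\cA\widetilde\cA|\to|\cE|$, which lies in $\langle\LL\rangle$ by Lemma \ref{lem:leftore}. By Lemma \ref{lem:coend}, $\gamma(b)$ is a colimit of pushout-products of such maps with the maps $R(a')\to *$. The claim follows from Lemma \ref{lem:basic}(1).

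\emph{Step 2: $\gamma$ is an equivalence on $\cB$.} The space $(\Pi U)(b)$ is the colimit of $\pi^*U$ over $\widetilde\cA\times_\cA\cA/b$. If $b\in\cB$, then replacing $\tilde x$ by $x$ is a reflection of this $\infty$-category onto its full subcategory of objects over $\cB$. That subcategory is therefore cofinal, and $(\Pi U)(b)$ depends only on the restriction of $U$ to $\cB$. Hence both $R\to *$ and $\Pi R\to\Pi(*)$ are equivalences on $\cB$, and so is $\gamma$.

\emph{Step 3: $\rho_!\Pi R\to\rho_!R$ is an equivalence.} The functor $R$ is a colimit of functors $h^a$ with $a=(c=c\leftarrow\tilde c)$, so it suffices to treat these. The map $\rho_!\Pi h^a\to\rho_!h^a$ is obtained by applying $[-]$, over $\cC$, to the projection
$$
a/\cA\times_{c/\cC}v/\Ar\longrightarrow a/\cA .
$$
The initial objects $\id_a$ and $\id_v$ both lie over the initial object $\id_c$ of $c/\cC$. They define an initial object of the fiber product, which the projection preserves. The claim follows from Remark \ref{rem:brackets}(2).

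\emph{Step 4: $\rho_!(\gamma)\simeq T(h^v)$.} By Step 3, $\rho_!(\gamma)$ is equivalent to $[\pi]\colon[\widetilde\cA]\to[\cA]$. The map $T(h^v)$ is induced by the functor $\cA_e\to\cA$ that precomposes with $v$. This functor factors as
$$
\cA_e\xrightarrow{\ j\ }\widetilde\cA\xrightarrow{\ \pi\ }\cA,
$$
where $j$ is the inclusion of the diagrams in which $x\to x'$ is an equivalence. Since $W$ is closed under composition, $j$ has a left adjoint $\lambda$, sending the above diagram to $(e\to x'\leftarrow\tilde x)$. The unit is the identity on $\tilde x$, so $\lambda$ is a functor over $\cC$ and $\lambda j\simeq\id$ over $\cC$. By Remark \ref{rem:brackets}(2), $[\lambda]$ is an equivalence, and hence so is $[j]$. This proves (2).

For (3), take the fibers of $\cA_e\to\widetilde\cA\to\cA$ over $\tilde x=d$. The composite of the resulting functors induces $M_d(h^v)$ on group completions. The first functor still has a left adjoint, and the second induces a map in $\langle\LL\rangle$ by Lemma \ref{lem:leftore}.
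\end{proof}

\begin{corollary}\label{cor:shift}
For every set of spaces $\KK$, we have
$$
T\big(\Cell(\KK)\big)\subseteq\Cell(\KK*\RR*\LL)\qquad\text{and}\qquad M_d\big(\Cell(\KK)\big)\subseteq\langle\KK*\LL\rangle .
$$
\end{corollary}
\begin{proof}
Both functors preserve colimits, so it suffices to consider the generators $h^v\pp(K\to *)$. These are sent to $T(h^v)\pp(K\to *)$ and $M_d(h^v)\pp(K\to *)$. Apply Proposition \ref{prop:key} and Lemma \ref{lem:basic}(1).
\end{proof}

\subsection{The connectivity estimate}
\begin{theorem}\label{thm:main}
Let $(\cC,W)$ be any relative $\infty$-category and let $\tau$ be a shape, with $p=p(\tau)$ and $q=q(\tau)$. For all $c,d\in\cC$, the map
$$
\theta_\tau\colon|Z_\tau(c,d)|\longrightarrow\Map_{\cC[W^{-1}]}(c,d)
$$
lies in $\langle\RR^{*p}*\LL^{*q}\rangle$. In particular, suppose that all right Ore categories are $k$-connected and all left Ore categories are $l$-connected, where $-2\leq k,l\leq\infty$. Then the fibers of $\theta_\tau$ are $(p(k+2)+q(l+2)-2)$-connected, with the convention $0\cdot\infty=0$.
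\end{theorem}
\begin{proof}
We first show that if $\tau$ ends in $\fw$, then $\theta_\tau\colon F_\tau\to Lh^c$ lies in $\Cell(\RR^{*p}*\LL^{*q})$. Suppose this holds for $\tau$. By Corollary \ref{cor:shift}, the map
$$
T(\theta_\tau)\colon F_{\tau\bw\fw}\simeq TF_\tau\longrightarrow TLh^c\simeq Lh^c
$$
lies in $\Cell(\RR^{*(p+1)}*\LL^{*(q+1)})$. Both this map and $\theta_{\tau\bw\fw}$ are local equivalences with a local target (Lemma \ref{lem:T}), so they are equivalent. Appending $\bw\fw$ raises both $p$ and $q$ by one, so the claim holds for $\tau\bw\fw$.

It remains to treat the two shortest shapes. For $\fw$ the claim is Lemma \ref{lem:basic}(3), and hence it also holds for $\fw\bw\fw$. The map $\theta_{\bw\fw}$ is the composite $H^c\to Th^c\to Lh^c$. The first map lies in $\Cell(\RR)$ by Proposition \ref{prop:key}(1), and the second lies in $\Cell(\RR*\LL)\subseteq\Cell(\RR)$. This proves the claim.

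For shapes ending in $\fw$, the first assertion of the theorem now follows by evaluating at $d$. Appending $\bw$ to such a shape raises $q$ by one and leaves $p$ unchanged, so Lemma \ref{lem:T}(4) and Corollary \ref{cor:shift} give the assertion for the resulting shape. For the shape $\bw$ there is nothing to prove. The second assertion follows because the join of an $m$-connected and an $n$-connected space is $(m+n+2)$-connected.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $(\cC,W)$ be a relative $\infty$-category.
\begin{enumerate}
\item If the right Ore categories are weakly contractible, then $\theta_{\bw\fw}$ is an equivalence.
\item If they have the integral homology of a point, then $\theta_{\bw\fw\bw\fw}$ is an equivalence. If in addition the left Ore categories are nonempty, then so are $\theta_{\bw\fw\bw}$ and $\theta_{\fw\bw\fw}$.
\item If the right Ore categories are nonempty, then $\theta_\tau$ has $n$-connected fibers for $\tau=(\bw\fw)^{n+2}$. If the left Ore categories are nonempty as well, the same holds for both shapes of length $n+3$.
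\end{enumerate}
\end{corollary}
\begin{proof}
Only (2) needs a comment. The join of an acyclic space with a nonempty space is acyclic and simply connected, hence contractible.
\end{proof}

\begin{example}\label{ex:BM}
A span of spaces $P\leftarrow E\to Q$ determines an $\infty$-category $\cC$ over $\Delta[1]$ with fibers $P$ and $Q$, in which the space of maps from $x\in P$ to $y\in Q$ is the fiber $E_{x,y}$. Let $W$ consist of all maps, so that $\cC[W^{-1}]$ is the pushout $P\amalg_EQ$. Each right Ore category is weakly contractible or a path space in a fiber of $E\to Q$. The same holds for the left Ore categories and the fibers of $E\to P$. In a zig-zag $x\leftarrow\cdot\to\cdot\leftarrow y$ both outer arrows are invertible, so $Z_{\bw\fw\bw}(x,y)\simeq E_{x,y}$. Theorem \ref{thm:main} therefore says that
$$
E\longrightarrow P\times_{P\amalg_EQ}Q
$$
lies in the class generated by the joins of these path spaces (cf.\ \cite{CSW, ABFJ, War}). In particular, if the two legs have $m$-connected and $n$-connected fibers, then this map has $(m+n)$-connected fibers. This is the Blakers--Massey theorem.
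\end{example}

\section{Optimality of the estimate}\label{sec:sharp}
In this section we show that the bound of Theorem \ref{thm:main} is attained (Theorem \ref{thm:sharp}), and that for spans its hypothesis is the right one (Proposition \ref{prop:slices}). For a space or a map of spaces, let $b(-)$ be the total dimension of its homology, resp.\ relative homology, with coefficients in $\mathbb{F}_2$.

Fix $\alpha,\beta\geq0$ and Kan complexes $P\simeq S^\alpha$ and $Q\simeq S^\beta$. Consider the join of $\infty$-categories $P\star Q$, with all maps as weak equivalences. Its localization is the space $P*Q\simeq S^{\alpha+\beta+1}$. For a fixed object $c$, put
$$
U_\tau=\colim_{d\in P}|Z_\tau(c,d)|,\qquad\qquad V_\tau=\colim_{d\in Q}|Z_\tau(c,d)| .
$$
The recursion for these spaces in the next proof is an instance of the zigzag construction of \cite{War}.

\begin{lemma}\label{lem:betti}
Choose $c\in Q$ if $\tau$ begins with $\fw$, and $c\in P$ if it begins with $\bw$. If $\tau$ ends in $\fw$, then $b(U_\tau)\leq p(\tau)+q(\tau)$. If $\tau$ ends in $\bw$, then $b(V_\tau)\leq p(\tau)+q(\tau)$.
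\end{lemma}
\begin{proof}
Let $\sigma$ be an initial segment of $\tau$. Since all maps are weak equivalences, $|Z_\sigma(c,-)|$ is a covariant functor if $\sigma$ ends in $\fw$ and a contravariant one otherwise. The arrows from $P$ to $Q$ accordingly induce a map over $P\times Q$
$$
\phi_\sigma\colon U_\sigma\times Q\to P\times V_\sigma,\qquad\text{resp.}\qquad\phi_\sigma\colon P\times V_\sigma\to U_\sigma\times Q .
$$
If $\sigma$ has length one, then by the choice of $c$ this is $\emptyset\to P$ or $\emptyset\to Q$. We claim that $b(\phi_\sigma)=2$ for all $\sigma$.

Suppose that this holds for some $\sigma$ ending in $\fw$, and let $\sigma'=\sigma\bw$. The space $|Z_{\sigma'}(c,d)|$ is the colimit of $F_\sigma$ over $d/(P\star Q)$. This slice is equivalent to $\Delta[0]$ for $d\in Q$ and to $\Delta[0]\star Q$ for $d\in P$. Hence
\begin{equation}\label{eq:recursion}
V_{\sigma'}\simeq V_\sigma,\qquad\qquad U_{\sigma'}\simeq U_\sigma\amalg_{U_\sigma\times Q}(P\times V_\sigma),
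\end{equation}
and the first component of $\phi_{\sigma'}$ is the canonical map to this pushout. By excision, $b(U_\sigma\to U_{\sigma'})=2$. The composite $\phi_{\sigma'}\phi_\sigma$ is $(U_\sigma\to U_{\sigma'})\times Q$, so $b(\phi_{\sigma'}\phi_\sigma)=4$. The relative homology of $\phi_\sigma$ injects into that of $\phi_{\sigma'}\phi_\sigma$, because projecting away $Q$ gives the excision isomorphism. The long exact sequence of the triple now shows that $b(\phi_{\sigma'})=2$. If $\sigma$ ends in $\bw$, the same argument applies with $(P,U)$ and $(Q,V)$ interchanged.

For the initial segment $\sigma$ of length $n$, put $Y_n=U_\sigma$ if $\sigma$ ends in $\fw$, and $Y_n=V_\sigma$ otherwise. We have $Y_1=\emptyset$ and $Y_2\simeq *$, and we have found maps with $b(Y_n\to Y_{n+2})=2$. Thus $b(Y_n)\leq n-1$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $-2\leq k,l<\infty$. There is an ordinary relative category $(\cC,W)$, with $k$-connected right Ore categories and $l$-connected left Ore categories, that has the following property. For every shape $\tau$ there are objects $c,d$ for which some fiber of $\theta_\tau$ is not $(p(\tau)(k+2)+q(\tau)(l+2)-1)$-connected.
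\end{theorem}
\begin{proof}
Take $\alpha=k+2$ and $\beta=l+2$. Choose an ordinary category with hypercovers $\mathbf{P}$ whose localization is $P$ \cite[Remark 3.3]{Nui}. For instance, take the Kan fibrations over $P$ with contractible total space of suitably bounded cardinality, with the trivial fibrations as hypercovers. Dually, choose an ordinary relative category $\mathbf{Q}$ with localization $Q$ whose weak equivalences are stable under cobase change. Let $\cC=\mathbf{P}\star\mathbf{Q}$, and let $W$ consist of the weak equivalences of $\mathbf{P}$ and $\mathbf{Q}$ together with all maps from $\mathbf{P}$ to $\mathbf{Q}$. Inverting $W$ inverts every map, so $\cC\to P\star Q$ induces an equivalence $\cC[W^{-1}]\simeq P*Q$.

Consider the right Ore category of a cospan $x\to z\xleftarrow{\sim}y$. If $z\in\mathbf{P}$, it has a terminal object. If $z\in\mathbf{Q}$, there are three cases.
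\begin{itemize}
\item If $x,y\in\mathbf{P}$, it is the category of spans from $x$ to $y$ in $\mathbf{P}$. By Corollary \ref{cor:cases}(1) its group completion is a path space of $S^{k+2}$, which is $k$-connected.
\item If exactly one of $x,y$ lies in $\mathbf{P}$, it is $W/x$ or $\mathbf{P}/y$ and has a terminal object.
\item If $x,y\in\mathbf{Q}$, it is the join of $\mathbf{P}$ with a right Ore category of $\mathbf{Q}$, which is $(k+1)$-connected.
\end{itemize}
Dually, the left Ore categories are $l$-connected.

Let $\tau$ be a shape with invariants $p,q$, and put $N=p\alpha+q\beta$. Choose $c\in\mathbf{Q}$ if $\tau$ begins with $\fw$, and $c\in\mathbf{P}$ otherwise. If $\tau$ has length one, then $N=0$, and $Z_\tau(c,d)$ is empty for $d$ in the other half of $\cC$. So let $\tau$ be longer, and suppose that $\theta_\tau$ has $(N-1)$-connected fibers for all $d$.

Suppose first that $\tau$ ends in $\fw$, so that $p\in\{q,q+1\}$. Since $P\to P*Q$ is nullhomotopic, the colimit of $\theta_\tau$ over $\mathbf{P}$ is a map
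$$
\colim_{\mathbf{P}}F_\tau\longrightarrow\colim_{\mathbf{P}}Lh^c\simeq P\times\Omega S^{\alpha+\beta+1} .
$$
It has $(N-1)$-connected fibers, so it is surjective on homology in degrees $\leq N$. The homology of the target has a basis in degrees
$$
0,\quad\alpha,\quad\alpha+\beta,\quad2\alpha+\beta,\quad2\alpha+2\beta,\quad\dots
$$
(also when $\alpha$ or $\beta$ vanishes), and the first $p+q+1$ of these are at most $N$. But by naturality of $\theta_\tau$ for $\cC\to P\star Q$, the map factors through $U_\tau$. This contradicts Lemma \ref{lem:betti}.

Now suppose that $\tau=\sigma\bw$, so that $q\in\{p,p+1\}$. Let $G$ be the restriction of $F_\sigma$ to $\mathbf{Q}$ and let $G\to G'$ be its reflection onto the local functors on $\mathbf{Q}$. For $d\in\mathbf{Q}$, the category $d/W$ is the same for $\cC$ and for $\mathbf{Q}$. The left Ore categories of $\mathbf{Q}$ have initial objects, so $M_dG\simeq M_dG'\simeq G'(d)$ by Lemma \ref{lem:basic}(3) and Corollary \ref{cor:shift}. By Lemma \ref{lem:T}(4), the maps $G'(d)\to Lh^c(d)$ therefore have $(N-1)$-connected fibers. As constant functors are local, $G$ and $G'$ have the same colimit. Hence
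$$
\colim_{\mathbf{Q}}F_\sigma\longrightarrow\colim_{\mathbf{Q}}Lh^c\simeq Q\times\Omega S^{\alpha+\beta+1}
$$
has $(N-1)$-connected fibers. It factors through $V_\sigma$, which is $V_\tau$ by \eqref{eq:recursion}. The same count, with $\alpha$ and $\beta$ interchanged, contradicts Lemma \ref{lem:betti}.
\end{proof}

We regard each slice $\cC/d$ as a relative $\infty$-category, using the preimage of $W$.

\begin{proposition}\label{prop:slices}
Let $-2\leq k\leq\infty$. The right Ore categories of $(\cC,W)$ are $k$-connected if and only if the maps $\theta_{\bw\fw}$ of all slices $\cC/d$ have $k$-connected fibers.
\end{proposition}
\begin{proof}
A right Ore category of $\cC/d$ is equivalent to that of the underlying cospan in $\cC$, so one implication follows from Theorem \ref{thm:main}. Conversely, for a cospan $c\xrightarrow{f}d\xleftarrow{w}d'$, the $\infty$-category $\Ore^r(f,w)$ is $Z_{\bw\fw}(f,w)$, formed in $\cC/d$. It suffices to show that the space of maps from $f$ to $w$ in the localization of $\cC/d$ is contractible. In that localization $w$ is equivalent to $\id_d$. The object $\id_d$ remains terminal there, since the presheaf it represents on $\cC/d$ is constant and hence already local.
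\end{proof}

\section{Segal spaces of fractions}\label{sec:segal}
We finally turn to composition. Without pullbacks there is no preferred composite of two spans, so we retain all ways of composing them. The result need not satisfy the Segal condition as a simplicial $\infty$-category. We determine when it does so after group completion (Theorem \ref{thm:segal}).

\begin{construction}\label{con:frac}
Let $\Sigma_n$ be the poset of pairs $0\leq i\leq j\leq n$, with $(i,j)\leq(i',j')$ if $i\leq i'$ and $j\geq j'$. Let $\Frac(\cC,W)_n\subseteq\Fun(\Sigma_n,\cC)$ be the subcategory whose
\begin{enumerate}
\item[(a)] objects are the diagrams sending each $(i,j)\to(i,j')$ into $W$;
\item[(b)] arrows are the natural transformations that are equivalences at each $(i,i)$.
\end{enumerate}
This defines a simplicial $\infty$-category $X=\Frac(\cC,W)$, with $X_0$ the maximal Kan complex in $\cC$. We write $|X|$ for its levelwise group completion and $X(c_0,\dots,c_n)$ for the fibers of $X_n\to X_0^{n+1}$. Since $X_0$ is a Kan complex, the fibers of $|X_n|\to X_0^{n+1}$ are the spaces $|X(c_0,\dots,c_n)|$. Note that $X(c,d)=Z_{\bw\fw}(c,d)$.
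\end{construction}

This is the object $\Span(\cC,W)$ of \cite[Construction 4.5]{Nui}, except that no squares are required to be cartesian. Its levelwise maximal Kan complex is the simplicial space of spans considered in \cite{RS}.

Restriction along $(i,j)\mapsto i$ defines a map $\mathcal{N}(\cC)\to\Frac(\cC,W)$ from the complete Segal space of $\cC$. If $W$ consists of the equivalences, then the squares in question are automatically cartesian, and this map is a levelwise equivalence \cite[Lemma 4.9]{Nui}. By naturality, $\mathcal{N}(u)$ therefore factors as
$$
\mathcal{N}(\cC)\longrightarrow|\Frac(\cC,W)|\xrightarrow{\ \Theta\ }\mathcal{N}(\cC[W^{-1}]).
$$
On fibers, $\Theta$ is given by maps
$$
\Theta_n\colon|X(c_0,\dots,c_n)|\longrightarrow\prod_{i=1}^n\Map_{\cC[W^{-1}]}(c_{i-1},c_i),\qquad\Theta_1=\theta_{\bw\fw}.
$$

\begin{lemma}\label{lem:higher}
A saturated class of maps of spaces that contains all maps $\Theta_1$ contains all maps $\Theta_n$. In particular, each $\Theta_n$ lies in $\langle\RR\rangle$.
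\end{lemma}
\begin{proof}
Let $Y(c_0,\dots,c_n)$ be the $\infty$-category of diagrams
$$\xymatrix@R=1.3pc{
\tilde c_0\ar[r]\ar[d]_\sim & \tilde c_1\ar[r]\ar[d]_\sim & \cdots\ar[r] & \tilde c_{n-1}\ar[r]\ar[d]_\sim & c_n\\
c_0 & c_1 & & c_{n-1}
}$$
with the $c_i$ fixed. These are indexed by the full subposet of $\Sigma_n$ on the pairs $(i,n)$ and $(i,i)$. The inclusion of this subposet has a right adjoint $g$, which fixes $(i,i)$ and sends $(i,j)$ to $(i,n)$ for $i<j$. It sends each $(i,j)\to(i,j')$ to an identity or to $(i,n)\to(i,i)$, and the unit and counit are identities at $(i,i)$. Restriction and $g^*$ therefore form an adjunction between $X(c_0,\dots,c_n)$ and $Y(c_0,\dots,c_n)$. This identifies their group completions, naturally in $(\cC,W)$.

Let $n\geq2$ and put $Y'=Y(c_1,\dots,c_n)$. Write $\cD=\cC[W^{-1}]$ and let $Y'_\cD$ be the analogue of $Y'$ for $\cD$ with its equivalences. Forgetting $\tilde c_0$ is a cocartesian fibration $Y(c_0,\dots,c_n)\to Y'$ with fibers $Z_{\bw\fw}(c_0,\tilde c_1)$. Hence $\Theta_n$ is equivalent to the composite
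$$
\colim_{Y'}H^{c_0}(\tilde c_1)\longrightarrow\colim_{Y'}\Map_\cD(c_0,\tilde c_1)\longrightarrow\colim_{Y'_\cD}\Map_\cD(c_0,\tilde c_1).
$$
The first map is a colimit of maps $\Theta_1$. The natural map $\tilde c_1\to c_1$ is an equivalence in $\cD$, so the second map is $\Map_\cD(c_0,c_1)\times\Theta_{n-1}$. The first assertion follows by induction, and the second then follows from Theorem \ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:segal}
For any relative $\infty$-category $(\cC,W)$, the following are equivalent:
\begin{enumerate}
\item $|\Frac(\cC,W)|$ is a Segal space and $\Theta$ is fully faithful and essentially surjective, so that $|\Frac(\cC,W)|$ is a model for $\cC[W^{-1}]$.
\item the second Segal map of $|\Frac(\cC,W)|$ is an equivalence.
\item the map $\theta_{\bw\fw}\colon|\Span^W_\cC(c,d)|\to\Map_{\cC[W^{-1}]}(c,d)$ is an equivalence for all $c,d$.
\end{enumerate}
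These conditions hold if all right Ore categories are weakly contractible. They hold for all slices $\cC/d$ if and only if all right Ore categories are weakly contractible.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). If (3) holds, then all $\Theta_n$ are equivalences by Lemma \ref{lem:higher}. This means that $|X_n|$ is the base change of $\mathcal{N}(\cC[W^{-1}])_n$ along $X_0^{n+1}\to\mathcal{N}(\cC[W^{-1}])_0^{n+1}$. Since $u$ is essentially surjective, (1) follows.

Assume (2). By Lemma \ref{lem:T}(3), assertion (3) follows once we show that $H^c$ inverts each $w\colon d'\to d$ in $W$. An object of $Y(c,d,e)$ determines spans from $c$ to $d$, from $d$ to $e$ and from $c$ to $e$. This gives maps
$$
H^c(d)\times H^d(e)\longleftarrow|Y(c,d,e)|\longrightarrow H^c(e),
$$
which are natural in $e$ with respect to postcomposition. The equivalence $g^*$ identifies the left map with a fiber of the second Segal map, so it is an equivalence. Inverting it, we obtain a map $\mu\colon H^c(d)\times H^d(e)\to H^c(e)$, natural in $e$. Restricting to the fiber of $Y(c,d,e)\to Y(d,e)$ over a span $\sigma=(d\xleftarrow{v}\tilde d\xrightarrow{f}e)$ shows that
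\begin{equation}\label{eq:mu}
\mu(-,\sigma)\circ H^c(v)\simeq H^c(f).
\end{equation}
Take $\sigma=(d\xleftarrow{w}d'=d')$. By \eqref{eq:mu}, $\mu(-,\sigma)$ is a left inverse of $H^c(w)$. By naturality, $H^c(w)\circ\mu(-,\sigma)\simeq\mu(-,\sigma')$ for the span $\sigma'=(d\xleftarrow{w}d'\xrightarrow{w}d)$. This span maps to the identity span of $d$, so $\mu(-,\sigma')\simeq\id$, again by \eqref{eq:mu}. Thus $H^c(w)$ is an equivalence.

The last two assertions follow from Corollary \ref{cor:cases}(1) and Proposition \ref{prop:slices}.
\end{proof}

\begin{corollary}
Suppose that the right Ore categories of $(\cC,W)$ are $k$-connected, with $0\leq k<\infty$. Then the fiberwise $k$-truncations of the maps $|X_n|\to X_0^{n+1}$ form a Segal space model for the homotopy $(k+1)$-category of $\cC[W^{-1}]$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:higher}, each $\Theta_n$ is an equivalence on $k$-truncations. Now argue as for the implication from (3) to (1) above.
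\end{proof}

\begin{remark}
Theorem \ref{thm:segal} contains \cite[Theorem 4.8]{Nui}. Indeed, let $W$ be a class of hypercovers. By \cite[Lemmas 4.6 and 4.7]{Nui}, right Kan extension from the pairs $(i,j)$ with $j-i\leq1$ provides a left adjoint to the inclusion $\Span(\cC,W)_n\subseteq\Frac(\cC,W)_n$, so the two have the same group completion. The theorem also applies to Example \ref{ex:cofibrant}, where $\Span(\cC,W)$ need not be a Segal object.

The slices cannot be omitted from its last assertion. Take the simplex category $\mathbf{\Delta}$ with all maps as weak equivalences. The spans from $[m]$ to $[n]$ form the category of simplices of $\Delta[m]\times\Delta[n]$. This category and $\mathbf{\Delta}$ are weakly contractible, so condition (3) holds. However, the right Ore category of the two maps $[0]\to[1]$ is empty.
\end{remark}

\end{document}
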